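# The Schonmann projection is almost Gibbs, and is a regular $g$-measure at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schonmann showed in 1989 that the restriction of the low-temperature Ising plus phase to a line is not a Gibbs measure. Whether its conditional probabilities are almost surely continuous has remained open. We prove that they are, for the restriction to a hyperplane in every dimension and at every temperature. In dimension two we also prove that the one-sided conditional probabilities are continuous everywhere, at every temperature. In the phase coexistence regime, this was known only at sufficiently low temperature.

## 1. Introduction

Consider the nearest-neighbour Ising model on $\mathbb Z^d=\mathbb Z^{d-1}\times\mathbb Z$, $d\ge2$, in zero field at inverse temperature $\beta>0$. Let $\mu^\pm$ be its plus and minus states. The *Schonmann projection* $\nu^\pm$ is the law of $(\sigma_{(i,0)})_i$ under $\mu^\pm$. It is a measure on $\Omega=\{-1,1\}^{\mathbb Z^{d-1}}$.

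A measure on $\Omega$ is *Gibbs* if it is consistent with a uniformly non-null specification whose kernels are continuous functions on $\Omega$. It is *almost Gibbs* if the kernels are only required to be continuous at almost every point. For $d=2$, a stationary measure is a *regular $g$-measure* if the conditional probability of $\omega_0=1$ given $(\omega_i)_{i<0}$ has a continuous version $g$ with values in $(0,1)$. We write $\operatorname{var}_n(g)$ for the largest difference between the values of $g$ at two pasts that agree on $[-n,-1]$.

### Previous results

Schonmann [S] proved, for $d=2$ and $\beta>\beta_c$, that $\nu^+$ is not Gibbs and that $\nu^-$ has positive relative entropy density with respect to $\nu^+$. Fernández and Pfister [FP] extended non-Gibbsianness to higher dimensions. They also proved almost sure continuity when the Ising model has a unique Gibbs measure.

In the coexistence regime, Dobrushin and Shlosman [DS], Maes and Vande Velde [MV], and Maes, Redig and Van Moffaert [MRM] established *weak* Gibbsianness, that is, the existence of an almost surely convergent potential. The stronger almost Gibbs property remained open, even for $d=2$ at very low temperature; see [BC].

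For $d=2$, Bethuelsen and Conache [BC] proved that $\nu^+$ has an almost surely continuous $g$-function and, for $\beta>\beta_c$, that it is $\phi$-mixing. They asked whether it is a regular $g$-measure, whether it can be perfectly sampled, and what happens at $\beta_c$. Van Enter and Shlosman [ES] proved regularity at sufficiently low temperature by cluster expansion, and expressed the belief that the temperature restriction is unnecessary.

### New results

Let $\mathbb H=\mathbb Z^{d-1}\times\{1,2,\dots\}$. Let $\mathcal U\subset\Omega$ be the set of $\omega$ for which the Ising model on $\mathbb H$, with boundary condition ("wall") $\omega$ at height $0$, has a unique Gibbs measure.

**Theorem 1.** *For every $d\ge2$ and $\beta>0$, we have $\nu^+(\mathcal U)=\nu^-(\mathcal U)=1$. Both measures are consistent with one translation-invariant, uniformly non-null specification whose kernels are continuous at every point of $\mathcal U$. In particular, the Schonmann projection is almost Gibbs.*

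Combined with Schonmann's entropy inequality, this has a consequence for the variational principle. For $d=2$ and $\beta>\beta_c$, the measures $\nu^\pm$ are almost Gibbs for the *same* specification, yet their relative entropy density is positive. So the implication "same specification implies zero relative entropy density" fails for almost Gibbs measures. Compare [MRM, §6.4], and [KLR], where this implication is proved under additional hypotheses.

**Theorem 2.** *For $d=2$ and every $\beta>0$, the measure $\nu^+$ is a regular $g$-measure. For $\beta>\beta_c$, moreover:*

1. *$\operatorname{var}_n(g)\le C(\log n)^{-1/3}$ for $n\geq2$;*
2. *$\nu^+$ is $\phi$-mixing at an exponential rate;*
3. *$\nu^+$ can be sampled exactly by coupling from the past, with an exponential tail for the coalescence time. In particular, it is a finitary factor of an i.i.d. sequence.*

We do not claim that the rate in (1) is optimal. In contrast with (3), $\mu^+$ itself is not a finitary factor of an i.i.d. field when $\beta>\beta_c$ [BS].

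The substance of both theorems is the case $\beta>\beta_c$. The case $\beta\le\beta_c$ follows quickly from an inequality of Ding, Song and Sun [DSS], which also shows that the critical projection is Gibbs (Section 6).

### Methods

Relative entropy and monotonicity were used in [FLR] to prove almost Gibbsianness of decimated measures. That argument needs zero relative entropy density between the two transformed phases, which is false here. We instead compare $\nu^+$ with the law of the layer when one interface is forced into the system on one side of it. The entropy cost is a difference of two slab surface tensions, and it tends to zero because these form a bounded monotone sequence. For homogeneous walls, the link between surface free energies and half-space uniqueness goes back to Fröhlich and Pfister [FrP].

Theorem 2 requires control of an interface above an *arbitrary* wall. If the wall greatly increases the interface partition function, the interface touches the wall and memory is lost. If it does not, an exact Pfaffian identity shows that the partition function approximately factorizes at a suitable point.

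**Conventions.** Constants $c,C>0$ depend only on $\beta$ and $d$. Intervals are intervals of integers. "FKG" refers to the lattice condition for Ising measures, which is preserved by taking marginals and fixing spins, and to the resulting monotonicity in boundary conditions. "Finite energy" means that each spin value has conditional probability at least $c$ given any other spins. See [FV].

## 2. Proof of Theorem 1

Let $\mu_\omega^\pm$ be the maximal and minimal Gibbs measures on $\mathbb H$ with wall $\omega$, and put $m^\pm(\omega)=\mu^\pm_\omega(\sigma_{(0,1)})$.

We have $\mathcal U=\{m^+=m^-\}$. Indeed, couple the two measures so that $\sigma^+\ge\sigma^-$. Then
$$E[\sigma_x^+-\sigma_x^-]=E\Big[\tanh\Big(\beta\sum_{y\sim x}\sigma^+_y\Big)-\tanh\Big(\beta\sum_{y\sim x}\sigma^-_y\Big)\Big].$$
So almost sure equality at one site spreads to its neighbours, and hence to all of $\mathbb H$. We must therefore show that
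$$\delta:=\int(m^+-m^-)\,d\nu^+=0 .$$

### Step 1. Slab surface tensions

Let $\Lambda=\{1,\dots,L\}^{d-1}$. For $a,b\in\{-1,1\}^\Lambda$ and $M\ge1$, let $Z_M(a,b)$ be the partition function of $\Lambda\times[1,M-1]$ with $a$ at height $0$, $b$ at height $M$, and plus spins on the lateral sides. It includes all vertical bonds between heights $0$ and $M$, but no horizontal bonds at these two heights. Let $w(a)$ be the Boltzmann weight of the horizontal bonds of one layer, lateral bonds included. Then
$$Z_{M+N}(a,b)=\sum_\omega Z_M(a,\omega)w(\omega)Z_N(\omega,b).$$

Put $r_M=Z_M(+,-)/Z_M(+,+)$, so that $|\log r_M|\le2\beta|\Lambda|$. By FKG, $Z_M(\omega,-)/Z_M(\omega,+)\ge r_M$ for every $\omega$. Since $r_{M+1}$ is a weighted average of these ratios, $r_{M+1}\ge r_M$.

Choose a sequence $L\to\infty$ along which
$$t_M=\lim|\Lambda|^{-1}\log r_M$$
exists for every $M$. The sequence $t_M$ increases to a finite limit $t_\infty$.

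### Step 2. An entropy upper bound

Fix $2\le M<K<N$. Let $\mu$ be the Ising measure on $\Lambda\times(-N,N)$ with plus boundary condition. Let $F^\pm$ be the event that layer $M$ is identically $\pm$, and $O$ the event that layer $0$ is identically $+$. With
$$\zeta=\frac{w(-)Z_{N-M}(-,+)}{w(+)Z_{N-M}(+,+)},$$
we have
$$\frac{\mu(F^-\mid O)}{\mu(F^+\mid O)}=\zeta r_M,\qquad \frac{\mu(F^-)}{\mu(F^+)}=\zeta r_{M+N}.$$
Since $\mu(F^+\mid O)\ge\mu(F^+)$, it follows that
$$\frac{\mu(F^-\mid O)}{\mu(F^-)}\ge\frac{r_M}{r_{M+N}}.\tag{1}$$

Call $(i,z)\in\Lambda\times[1,M-1]$ a *fence site* if some coordinate of $i$ is divisible by $K$. There are at most $(d-1)M|\Lambda|/K$ fence sites. Let $\mathcal A$ be the event that $F^-$ occurs and all fence sites are minus.

Let $p$ and $q$ be the laws of layer $0$ under $\mu$ and $\mu(\cdot\mid\mathcal A)$. The event $\mathcal A$ is decreasing. So FKG, finite energy and (1) give, for every $\omega$,
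$$\frac{q(\omega)}{p(\omega)}=\frac{\mu(\mathcal A\mid\omega)}{\mu(\mathcal A)}\ge\frac{\mu(\mathcal A\mid O)}{\mu(F^-)}\ge e^{-CM|\Lambda|/K}\frac{r_M}{r_{M+N}}.$$
Hence the relative entropy satisfies
$$H(p\mid q)=\sum_\omega p(\omega)\log\frac{p(\omega)}{q(\omega)}\le\log\frac{r_{M+N}}{r_M}+\frac{CM}K|\Lambda|.\tag{2}$$

### Step 3. An entropy lower bound

Let $p_i(\omega)$ and $q_i(\omega)$ be the conditional probabilities of $\omega_i=1$ given the rest of the layer, under $p$ and $q$. By FKG, they are increasing functions and $p_i\ge q_i$.

Order $\Lambda$ arbitrarily. By FKG again, $p(\cdot\mid\omega_{<i})$ stochastically dominates $q(\cdot\mid\omega_{<i})$. Therefore
$$q(\omega_i=1\mid\omega_{<i})=E_q[q_i\mid\omega_{<i}]\le E_p[q_i\mid\omega_{<i}],$$
while $p(\omega_i=1\mid\omega_{<i})=E_p[p_i\mid\omega_{<i}]$. The chain rule, Pinsker's inequality and Jensen's inequality now give
$$H(p\mid q)\ge2\sum_{i\in\Lambda}\big(E_p[p_i-q_i]\big)^2.\tag{3}$$

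Put $a_i(\omega)=\mu(\sigma_{(i,1)}\mid\omega)$ and $b_i(\omega)=\mu(\sigma_{(i,1)}\mid\omega,\mathcal A)$, so that $a_i\ge b_i$. Let $\omega^i$ be $\omega$ with spin $i$ reversed. This reversal multiplies the Boltzmann weight of the upper half by
$$e^{-2\beta\omega_i\sigma_{(i,1)}}=\cosh(2\beta)\,(1-\theta\omega_i\sigma_{(i,1)}),\qquad\theta=\tanh2\beta .$$
Thus
$$\frac{\mu(\mathcal A\mid\omega^i)}{\mu(\mathcal A\mid\omega)}=\frac{1-\theta\omega_ib_i(\omega)}{1-\theta\omega_ia_i(\omega)}.$$
Up to sign, the logarithm of the left side is the difference between the log-odds of $p_i$ and of $q_i$. Both probabilities lie in $[c,1-c]$, so
$$p_i-q_i\ge c\,(a_i-b_i).\tag{4}$$

### Step 4. Taking limits

The function $a_i$ is increasing. It is a finite-volume expectation with plus boundary condition off the wall, so it is at least the translate of $m^+$ to $i$. Since $p$ dominates $\nu^+$ on $\Lambda$,
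$$E_pa_i\ge\int m^+d\nu^+.$$

Suppose $i$ is at sup-distance at least $N$ from the complement of $\Lambda$. If $(i,1)$ is a fence site, then $b_i=-1$. Otherwise $b_i$ is the expectation in one cell of the fence, with minus spins on its top and sides. In both cases $b_i$ is increasing, depends only on spins within distance $K$ of $i$, and is at most the translate of $m^-$.

The law of these spins under $p$ is dominated by their law in the cube of radius $N-1$ around $(i,0)$ with plus boundary condition. Hence
$$E_pb_i\le\int m^-d\nu^++\varepsilon_{K,N},$$
where $\varepsilon_{K,N}$ does not depend on $i$ or $L$, and tends to $0$ as $N\to\infty$ with $K$ fixed.

Combine these bounds with (2)–(4), divide by $|\Lambda|$, and let $L\to\infty$ along the chosen sequence. We obtain
$$c\,(\delta-\varepsilon_{K,N})_+^2\le t_\infty-t_M+CM/K.$$
Let $N\to\infty$, then $K\to\infty$, then $M\to\infty$. This gives $\delta=0$, so $\nu^+(\mathcal U)=1$. Spin reversal preserves $\mathcal U$, so $\nu^-(\mathcal U)=1$ too.

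### Step 5. The specification

For $\eta,\omega\in\Omega$ differing at finitely many sites, put
$$e(\eta,\omega)=e^{\beta\sum_{i\sim j}(\eta_i\eta_j-\omega_i\omega_j)}\Big[\mu^+_\omega\Big(e^{\beta\sum_i(\eta_i-\omega_i)\sigma_{(i,1)}}\Big)\Big]^2 ,$$
where the first sum runs over the bonds of the layer. The bracket is a limit of ratios of partition functions with walls $\eta$ and $\omega$. Hence $e(\xi,\eta)e(\eta,\omega)=e(\xi,\omega)$. It follows that
$$\gamma_\Delta(\eta_\Delta\mid\omega)=\frac{e(\eta_\Delta\omega_{\Delta^c},\omega)}{\sum_{\xi_\Delta}e(\xi_\Delta\omega_{\Delta^c},\omega)}$$
is a translation-invariant, uniformly non-null specification. It is the plus specification of [FP].

If $\omega'\to\omega\in\mathcal U$, every limit point of $\mu^+_{\omega'}$ is a Gibbs measure with wall $\omega$, and so equals $\mu_\omega^+$. Thus all kernels $\gamma_\Delta$ are continuous at $\omega$.

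Under either $\mu^+$ or $\mu^-$, the conditional law of the two half-spaces given the layer $\omega$ is almost surely a Gibbs measure with wall $\omega$. It lies between $\mu_\omega^-\otimes\mu_\omega^-$ and $\mu_\omega^+\otimes\mu_\omega^+$, which coincide because $\omega\in\mathcal U$ almost surely.

Let $T$ reverse finitely many spins of the layer. The DLR equations, followed by conditioning on the layer, give
$$\int f(T\omega)\,d\nu^\pm(\omega)=\int f(\omega)\,e(T\omega,\omega)\,d\nu^\pm(\omega)$$
for bounded measurable $f$. This says that $\nu^\pm$ are consistent with $\gamma$. ∎

## 3. Half-plane partition functions

In Sections 3–5, $d=2$ and $\beta>\beta_c$.

### 3.1 Standard facts

For finite $S\subset\mathbb Z$, let $\langle\cdot\rangle_S$ denote the Ising measure in a large box $\mathbb B=[-N,N]\times[1,N]$, with boundary condition minus on $S\times\{0\}$ and plus elsewhere. Put
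$$\Phi_S=\prod_{i\in S}e^{-2\beta\sigma_{(i,1)}},\qquad W_N(S)=\langle\Phi_S\rangle_\emptyset,\qquad W(S)=\lim_{N\to\infty}W_N(S).$$
Thus $W_N(S)$ is the partition function with minus set $S$, divided by the one with no minus sites. The function $W$ is positive and invariant under translations and reflection. By FKG,
$$W(S\cup S')\,W(S\cap S')\ge W(S)\,W(S').\tag{5}$$

Let $\partial S$ be the set of $z$ such that exactly one of $z,z+1$ lies in $S$. Identify $z$ with the dual vertex $(z+\frac12,\frac12)$. Kramers–Wannier duality gives
$$W_N(S)=\langle\sigma_{\partial S}\rangle^*_{\mathbb B^*}.$$
Here $\sigma_X=\prod_{z\in X}\sigma_z$, and the right side refers to the dual rectangle with free boundary condition and $\tanh\beta^*=e^{-2\beta}$. Note that $\beta^*<\beta_c$.

Put $G(n)=W((0,n])$. This is the boundary two-point function of the dual half-plane model, and $G(0)=1$. We use two classical results.

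**Pfaffian formula** [GBK]. If $z_1\le\dots\le z_{2k}$, and $\partial S$ is the set of points occurring an odd number of times in this list, then
$$W(S)=\operatorname{Pf}\big(G(z_j-z_i)\big)_{i<j}.\tag{6}$$
Repetitions are harmless, since deleting two equal consecutive points does not change the Pfaffian.

**Boundary asymptotics** [MW]. There is $\tau>0$ such that $h(n):=e^{\tau n}G(n)$ satisfies
$$c(1+n)^{-3/2}\le h(n)\le C(1+n)^{-3/2}.\tag{7}$$

By (5), $h$ is log-convex and $h(m+n)\ge h(m)h(n)$. With (7), this shows that $h$ is convex and nonincreasing, and therefore
$$0\le h(n)-h(n+1)\le C(1+n)^{-5/2}.\tag{8}$$

For disjoint $A,B$, put
$$I(A,B)=\frac{W(A\cup B)}{W(A)W(B)}.$$
By (5), $I\ge1$ and $I$ is increasing in both sets. Suppose $J$ is an interval of $\ell$ sites, $B\subset J$, and $A$ lies entirely on one side of $J$. Enlarge $A$ to an interval adjacent to $J$ and use $G(m+\ell)\le e^{-\tau\ell}G(m)$. This gives
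$$I(A,B)\le1/h(\ell),\qquad W(A\cup J)\le e^{-\tau\ell}W(A).\tag{9}$$

### 3.2 Two inequalities

**Lemma 3.** *Let $x\le u<v\le y$, $A=(x,u]$, $J=(u,v]$, $B\subset J$ and $R\subset(v,y]$. Put $B'=J\setminus B$ and $R'=(v,y]\setminus R$. Then*
$$W(A\cup B\cup R)\le\frac{W(A\cup B)W(B\cup R)}{W(B)}+W(A\cup J\cup R)\frac{W(B'\cup R')}{W(R')}.$$

*Proof.* It suffices to prove this for $W_N$. Let $E$ be the event that no nearest-neighbour minus path in $\mathbb B$ joins $A\times\{1\}$ to $R\times\{1\}$. Then
$$W_N(A\cup B\cup R)=W_N(B)\langle\Phi_A\Phi_R1_E\rangle_B+W_N(A\cup J\cup R)\langle\Phi_{B'}^{-1}1_{E^c}\rangle_{A\cup J\cup R}.$$

For the first term, reveal the spins on $R\times\{1\}$, the minus clusters meeting that set, and their plus boundaries. This determines $\Phi_R$ and $E$. On $E$, all revealed sites of $A\times\{1\}$ are plus, and the unrevealed sites see only plus spins on the revealed set. Since $\Phi_A$ is decreasing, FKG gives
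$$\langle\Phi_A\Phi_R1_E\rangle_B\le\langle\Phi_A\rangle_B\langle\Phi_R\rangle_B.$$

For the second term, call $D\subset\mathbb B$ *shielded* if its sites at height $1$ lie above $(x,y]$ and its outer vertex boundary in $\mathbb H$ is entirely minus. Unions of shielded sets are shielded, so there is a largest one, $\mathcal D$. The event $\{\mathcal D=D\}$ depends only on the spins outside $D$.

On $E^c$, take a simple minus path from $A\times\{1\}$ to $R\times\{1\}$. The sites enclosed between this path and the wall form a shielded set. So every site of $J\times\{1\}$ either belongs to $\mathcal D$ or is minus.

Condition on $\mathcal D$ and on spins outside it having this last property. The part of the wall adjacent to $\mathcal D$ is plus exactly at sites of $R'$. By FKG, the conditional expectation of the increasing function $\Phi_{B'}^{-1}$ is at most its expectation in $\mathbb B$ with boundary condition plus on $R'\times\{0\}$ and minus elsewhere. By spin reversal, that expectation is $W_N(B'\cup R')/W_N(R')$. ∎

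**Lemma 4.** *Let $x<v\le y$, let $A,A'$ partition $(x,v-1]$, and put $R=(v,y]$. With $c_0=(1-e^{-2\tau})^2$,*
$$W(A\cup R)W(A')-W(A\cup\{v\}\cup R)W(A'\cup\{v\})\ge c_0W(A)W(A')W(R).$$

*Proof.* Put $u=v-1$ and $\bar A=(x,u]$. Let $D_N(A)$ be the left side divided by $W(A)W(A')W(R)$, with $W_N$ in place of $W$ throughout.

We use random currents on $\mathbb B^*$. The device of conditioning on one cluster and factorizing outside it is standard; see, for example, the appendix of [AD].

By the switching lemma [A], the numerator of $D_N(A)$ is the weight of the pairs of currents $(\mathbf n_1,\mathbf n_2)$ with sources $\partial(A\cup R)$ and $\partial A'$ for which $u$ and $v$ are not connected in $\mathbf n_1+\mathbf n_2$. Weights are normalized by the total weight of sourceless pairs.

The sources of $\mathbf n_1+\mathbf n_2$ are $x,u,v,y$, counted modulo $2$. If $u\not\leftrightarrow v$, parity and planarity force $x\leftrightarrow u$ and $v\leftrightarrow y$. Hence $u\not\leftrightarrow v$ holds exactly when the cluster $\mathcal C$ of $v$ avoids the boundary segment $[x,u]$.

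Now fix $\mathcal C$ and sum over the currents outside it. We obtain
$$D_N(A)=\mathbf E\big[1_{\{\mathcal C\cap[x,u]=\emptyset\}}\,\alpha_{\mathcal C}(A)\,\alpha_{\mathcal C}(A')\big],\qquad\alpha_{\mathcal C}(S)=\frac{\langle\sigma_{\partial S}\rangle^*_{\mathbb B^*\setminus\mathcal C}}{\langle\sigma_{\partial S}\rangle^*_{\mathbb B^*}}.\tag{10}$$
Here $\mathbf E$ refers to two independent currents with sources $\partial R$ and $\emptyset$. In particular, it does not depend on $A$.

We claim that $\alpha_{\mathcal C}(S)$ is decreasing in $S\subset\bar A$ when $\mathcal C$ avoids $[x,u]$. The dual vertices in $\mathcal C$ form a connected set of primal faces, one of which has the plus site $(v,0)$ as a corner. None has a corner in $\bar A\times\{0\}$. So the contours of a primal configuration avoid $\mathcal C$ exactly on the increasing event $F$ that all corners of these faces are plus. Duality therefore gives
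$$\alpha_{\mathcal C}(S)=\langle1_F\rangle_S/\langle1_F\rangle_\emptyset ,$$
and the claim follows from FKG.

Replace both $A$ and $A'$ by $\bar A$ in (10), and apply Jensen's inequality:
$$D_N(A)\ge\Big(\mathbf E\big[1_{\{\mathcal C\cap[x,u]=\emptyset\}}\alpha_{\mathcal C}(\bar A)\big]\Big)^2=D_N(\emptyset)^2 .$$
Finally, by (9),
$$\lim_ND_N(\emptyset)=1-\frac{W(\{v\}\cup R)}{W(R)}\,\frac{W(\bar A\cup\{v\})}{W(\bar A)}\ge1-e^{-2\tau}.\qquad∎$$

## 4. Loss of memory along an arbitrary wall

The main estimate is uniform in the wall configuration $B$.

**Proposition 5.** *Let $2\le n\le m$ and $1\le r\le\sqrt n$. For $A\subset(-r,0]$, $B\subset(0,n]$ and $R\subset(n,m]$, the cross ratio*
$$\chi=\frac{W(A\cup B\cup R)\,W(B)}{W(A\cup B)\,W(B\cup R)}$$
*satisfies $0\le1-\chi^{-1}\le Cr^{3/2}(\log n)^{-1/2}$.*

For $x\le y$ and $P\subset\mathbb Z$, define
$$k_P(x,y)=e^{\tau(y-x)}\frac{W((x,y]\setminus P)}{W((x,y]\cap P)}.$$
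One can think of $k_P(x,y)$ as the partition function of an interface from $x$ to $y$ that is attracted to the plus sites $P$ of the wall. Without attraction, $k_\emptyset(x,y)=h(y-x)$.

### 4.1 A summability estimate

**Lemma 6.** *For $P\subset(x,y]$,*
$$h(y-x)+\sum_{s\in\partial P}e^{\tau(s-x)}\frac{W((x,s]\,\triangle\,P)}{W(P)}\,h(y-s)\le C\,k_P(x,y).$$

*Proof.* For $s\ge x$, write
$$P_s=P\cap(x,s],\qquad L_s=(x,s]\setminus P,\qquad R_s=P\cap(s,\infty),$$
and put $a(s)=k_P(x,s)$ and $j(s)=I((x,s],R_s)$.

For $p\in P$, Lemma 4 with $v=p$, $A=L_{p-1}$ and $A'=P_{p-1}$ reads
$$k_{P_p}(x,y)-k_{P_{p-1}}(x,y)\ge c_0\,a(p)\,h(y-p).$$
Summing over $p$ gives
$$k_P(x,y)\ge h(y-x)+c_0\sum_{p\in P}a(p)h(y-p).\tag{11}$$

Next, $W(L_s\cup R_s)\le j(s)W(L_s)W(R_s)$ and $W(P)\ge W(P_s)W(R_s)$. Hence
$$e^{\tau(s-x)}\frac{W((x,s]\triangle P)}{W(P)}\le a(s)j(s).\tag{12}$$

To bound $a(s)j(s)$, apply Lemma 3 with $A=(x,s]$, $J=(s,s+\ell]$, $B=P\cap J$, $R=R_{s+\ell}$, and any sufficiently large right endpoint. Divide by $W(A)W(B\cup R)$. Using (9) and $W(B\cup R)\ge W(B)W(R)$, we get
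$$j(s)\le\frac1{h(\ell)}+\frac{e^{-\tau\ell}}{h(\ell)}\,\frac{W(B')}{W(B)}\,j(s+\ell).$$
Also, by (5) and (9),
$$\frac{a(s+\ell)}{a(s)}=e^{\tau\ell}\,\frac{W(B')\,I(L_s,B')}{W(B)\,I(P_s,B)}\ge e^{\tau\ell}h(\ell)\frac{W(B')}{W(B)}.$$
Together these give
$$a(s)j(s)\le\frac{a(s)}{h(\ell)}+\frac{e^{-2\tau\ell}}{h(\ell)^2}\,a(s+\ell)j(s+\ell).\tag{13}$$
By (7), we can fix $\ell$, depending only on $\beta$, so that $e^{-2\tau\ell}/h(\ell)^2\le\frac12$.

By (9), $a(s)\ge a(s-1)$ if $s\in P$, and $a(s)\le a(s-1)$ otherwise. In particular $aj$ is bounded, since $j(s)=1$ for $s\ge y$. Moreover, if $s\in\partial P$, then $s$ or $s+1$ belongs to $P$. So for such $s$ and all $s'\ge s$,
$$a(s')\le\sum_{p\in P\cap[s,s'+1]}a(p).$$
Iterating (13), we conclude that for $s\in\partial P$,
$$a(s)j(s)\le C\sum_{i\ge0}2^{-i}a(s+i\ell)\le C\sum_{p\in P,\ p\ge s}2^{-(p-s)/\ell}a(p).$$
Multiply by $h(y-s)$, use $h(y-s)\le h(y-p)$, and sum over $s$. The lemma follows from (11) and (12). ∎

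### 4.2 An exact cutting formula

**Lemma 7.** *For $P\subset(x,y]$ there are real functions $\varphi_x$ and $\psi_y$, supported on $\partial P\cup\{x\}$ and $\partial P\cup\{y\}$ respectively, with the following properties. The function $\varphi_x$ depends only on $(P,x)$, and $\psi_y$ only on $(P,y)$. For every $t\in[x,y)$,*
$$k_P(x,y)=\sum_{s\le t<s'}h(s'-s)\Big[\varphi_x(s)\psi_y(s')+e^{-2\tau(s'-s)}\psi_y(s)\varphi_x(s')\Big].\tag{14}$$
*Moreover,*
$$\sum_s|\varphi_x(s)|h(y-s)+\sum_s|\psi_y(s)|h(s-x)\le C\,k_P(x,y).\tag{15}$$

*Proof.* List $\partial P$ as $z_1<\dots<z_{2k}$, and put $z_0=x$, $z_{2k+1}=y$. Let $\Gamma$ be the antisymmetric matrix with $\Gamma_{ij}=G(z_j-z_i)$ for $0\le i<j\le2k+1$. Let $\Gamma^{ij}$ denote $\Gamma$ with rows and columns $i,j$ deleted. Define
$$c_i=(-1)^i\frac{\operatorname{Pf}\Gamma^{i,2k+1}}{W(P)}\quad(i\le2k),\qquad c'_j=(-1)^{j+1}\frac{\operatorname{Pf}\Gamma^{0,j}}{W(P)}\quad(j\ge1),$$
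with $c_{2k+1}=c'_0=0$. Note that $c_0=c'_{2k+1}=1$.

The row expansion of Pfaffians gives $(\Gamma c)_i=0$ for $i\le2k$, $(\Gamma c')_i=0$ for $i\ge1$, and $(\Gamma c')_0=\operatorname{Pf}\Gamma/W(P)$. By (6), therefore,
$$\frac{W((x,y]\setminus P)}{W(P)}=\sum_{i:\,z_i\le t}\big[c_i(\Gamma c')_i+c'_i(\Gamma c)_i\big]=\sum_{i,j:\,z_i\le t<z_j}G(z_j-z_i)(c_ic'_j+c'_ic_j).$$
In the last equality, the terms with $z_i,z_j\le t$ cancel by antisymmetry. Set
$$\varphi_x(s)=e^{\tau(s-x)}\sum_{i:\,z_i=s}c_i,\qquad\psi_y(s)=e^{\tau(y-s)}\sum_{j:\,z_j=s}c'_j.$$
Multiplying the preceding identity by $e^{\tau(y-x)}$ gives (14).

By (6), $|c_i|=W((x,z_i]\triangle P)/W(P)$ for $i\le 2k$. So Lemma 6 bounds the first sum in (15), and its mirror image bounds the second. ∎

### 4.3 Proof of Proposition 5

By (5), $\chi\ge1$, and $\chi$ is increasing in $A$ and $R$. We may therefore take $A=(-r,0]$ and $R=(n,m]$. We may also assume $n$ is large. Put $P=(0,n]\setminus B$, $k=k_P$, and
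$$\kappa=\frac{k(-r,m)}{h(m+r)}.$$
The cross ratio is then
$$\chi=\frac{k(-r,m)\,k(0,n)}{k(-r,n)\,k(0,m)}.$$
Lemma 3, with $B'=P$ and $R'=\emptyset$, gives
$$1-\chi^{-1}\le\frac{G(m+r)W(P)}{W((-r,m]\setminus P)}=\frac1\kappa.\tag{16}$$

We now prove a second bound, useful when $\kappa$ is not large. Let $x\in\{-r,0\}$ and $y\in\{n,m\}$. The functions $\varphi_x$ are supported in $[-r,n]$, and the functions $\psi_y$ in $[0,m]$. By (5), $k(0,m)\le k(-r,m)/h(r)$, and $h(s-x)\ge h(s)h(r)$ for $s\geq0$. Thus (15) yields
$$\sum_s|\varphi_x(s)|\le\frac{Ck(x,m)}{h(m-x)}\le\frac{C\kappa}{h(r)},\qquad\sum_s|\psi_y(s)|h(s)\le\frac{C\,k(x,y)}{h(r)}.\tag{17}$$

**Choice of scale.** Put
$$\rho_T(s)=\min\Big\{\frac{1+|s|}T,\frac T{1+|s|}\Big\}.$$
For each $s$, the sum of $\rho_T(s)$ over all powers of two $T$ is at most $4$. There are at least $c\log n$ powers of two in $[2r,n/2]$. By (17), one of them satisfies
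$$\sum_s\big(|\varphi_{-r}(s)|+|\varphi_0(s)|\big)\rho_T(s)\le\frac{C\kappa}{h(r)\log n}.\tag{18}$$
Fix this $T$, and put $J_T=[T/2,4T]$.

**Choice of cutting point.** For any function $f$, the average over $t\in[T,2T)$ of
$$\sum_{s\in J_T}|f(s)|(1+|s-t|)^{-3/4}$$
is at most $CT^{-3/4}\sum_{s\in J_T}|f(s)|$. By Markov's inequality, there is one $t\in[T,2T)$ such that
$$\sum_{s\in J_T}|f(s)|(1+|s-t|)^{-3/4}\le CT^{-3/4}\sum_{s\in J_T}|f(s)|\tag{19}$$
for all four functions $f=\varphi_{-r},\varphi_0,\psi_n,\psi_m$. Fix this $t$.

**Factorization.** Define
$$U_x=\sum_{s\le t}\varphi_x(s),\qquad V_y=\sum_{s'>t}h(s')\psi_y(s').$$
By (14),
$$|k(x,y)-U_xV_y|\le\sum_{s,s'}|\varphi_x(s)|\,|\psi_y(s')|\,\mathcal E(s,s'),$$
where
$$\mathcal E(s,s')=\begin{cases}|h(s'-s)-h(s')|,&s\le t<s',\\ e^{-2\tau(s-s')},&s'\le t<s,\\0,&\text{otherwise.}\end{cases}$$

First suppose that $s$ and $s'$ are not both in $J_T$.

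- If $s\le t<s'$, then $|s|\le s'/2$ and $|s|\le2T$. By (7) and (8), $\mathcal E(s,s')\le C|s|(s')^{-5/2}\le C\rho_T(s)h(s')$.
- If $s'\le t<s$, then $s'\le s/2$. So $\mathcal E(s,s')\le e^{-\tau s}\le Cs^{-5/2}\le C\rho_T(s)h(s')$.

Now suppose both are in $J_T$. Whenever $\mathcal E(s,s')\ne0$, the point $t$ lies between them, so
$$\mathcal E(s,s')\le C(1+|s-s'|)^{-3/2}\le C(1+|s-t|)^{-3/4}(1+|s'-t|)^{-3/4}.$$
By (19), these pairs contribute at most $CT^{-3/2}\sum_{J_T}|\varphi_x|\sum_{J_T}|\psi_y|$. On $J_T$ we have $\rho_T\ge c$ and $h\ge cT^{-3/2}$.

Combining the cases, and then using (17) and (18),
$$|k(x,y)-U_xV_y|\le C\sum_s|\varphi_x(s)|\rho_T(s)\sum_{s'}|\psi_y(s')|h(s')\le\varepsilon\,k(x,y),$$
where
$$\varepsilon=\frac{C\kappa}{h(r)^2\log n}.$$

If $\varepsilon\le\frac14$, the four numbers $U_xV_y$ are positive and have cross ratio $1$. Hence $\chi\le(1+\varepsilon)^2/(1-\varepsilon)^2$, and so $1-\chi^{-1}\le4\varepsilon$. The last bound is trivial if $\varepsilon>\frac14$. Together with (16), it gives
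$$1-\chi^{-1}\le\min\Big\{\frac1\kappa,\frac{C\kappa}{h(r)^2\log n}\Big\}\le\frac C{h(r)\sqrt{\log n}}.$$
Now apply (7). ∎

## 5. Proof of Theorem 2 for $\beta>\beta_c$

By reflection invariance, we may place the past on the right. The spins in the future must be summed out, and we first show that only the nearest ones matter.

Identify a configuration on the line with its set of minus sites. Put $\lambda=e^{-2\beta}$. Let $\nu_{M,m}$ be the probability measure on subsets $S\subset(-M,m]$ with weights
$$\pi(S)=\lambda^{|\partial S|}W(S)^2.$$
It is the limiting law of the line in large plus boxes, with the line also fixed to plus outside $(-M,m]$. It satisfies FKG. It lies stochastically between $\nu^+$ and the projection of the plus measure in the square of radius $\min(M,m)-1$. Hence $\nu_{M,m}\to\nu^+$ as $M,m\to\infty$.

For $S\subset(0,m]$, put
$$Q_M(S)=\sum_{A\subset(-M,0]}\pi(A\cup S).$$

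**Lemma 8.** *There is $\eta>0$ such that, for all $0\le r\le M$, $m\geq1$ and $S\subset(0,m]$,*
$$1\le\frac{Q_M(S)\,Q_r(\emptyset)}{Q_r(S)\,Q_M(\emptyset)}\le1+Ce^{-\eta r}.$$

*Proof.* The ratio $Q_r(S)/Q_M(S)$ is the conditional probability that $(-M,-r]$ is all plus, given $S$. It is decreasing in $S$ by FKG. This proves the lower bound and reduces the upper bound to $S=(0,m]$.

Let $\mathsf L(z,z')=\lambda\operatorname{sgn}(z'-z)G(|z'-z|)$. By (6), $\pi(S)$ is the principal minor $\det\mathsf L_{\partial S}$. Principal minors of odd order vanish.

Put $F=[-M,0]$. As $A$ ranges over subsets of $(-M,0]$, the set $\partial A$ ranges over the even subsets of $F$. The set $\partial(A\cup(0,m])$ ranges over the odd subsets of $F$, with $m$ adjoined. Summing principal minors gives $Q_M(\emptyset)=\det(1+\mathsf L_F)$ and, by the Schur complement formula,
$$q_M:=\frac{Q_M((0,m])}{\lambda^2G(m)^2\,Q_M(\emptyset)}=\big\langle b,(1+\mathsf L_F)^{-1}b\big\rangle,\qquad b(z)=\frac{G(m-z)}{G(m)}\le e^{-\tau|z|}.$$
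The lower bound already proved shows that $q_r\ge q_0=1$. It remains to show that $|q_M-q_r|\le Ce^{-\eta r}$.

Since $\mathsf L$ is real and antisymmetric, $\|(1+\mathsf L_{F'})^{-1}\|\le1$ in $\ell^2$ for every finite $F'$. We use the Combes–Thomas argument [CT]. Choose $\eta\in(0,\tau)$ with
$$2\sum_{n\ge1}e^{-\tau n}(e^{\eta n}-1)\le\tfrac12.$$
Take $F'=[-r,0]$. Conjugation by $\operatorname{diag}(e^{\eta|z|})$ changes $1+\mathsf L_{F'}$ by a matrix of norm at most $\frac12$. So $f=(1+\mathsf L_{F'})^{-1}b$ satisfies $|f(z)|\le Ce^{-\eta|z|}$.

Extend $f$ by zero to $F$. The vector $(1+\mathsf L_F)f-b$ vanishes on $F'$, and its other entries are bounded by $Ce^{-\eta|z|}$. Hence $\|f-(1+\mathsf L_F)^{-1}b\|\le Ce^{-\eta r}$. Taking the inner product with $b$ completes the proof. ∎

**Regularity and part (1).** Let $B\subset(1,n+1]$ and $R\subset(n+1,m]$. Given the minus set $B\cup R$ in $(1,m]$, the odds under $\nu_{M,m}$ of a minus at site $1$ are
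$$O_M(B\cup R)=\frac{Q_M(\{1\}\cup B\cup R)}{Q_M(B\cup R)}.$$
Take $n$ large, $r=\lceil\eta^{-1}\log\log n\rceil$ and $M\ge r$. By Lemma 8, $|\log O_M-\log O_r|\le Ce^{-\eta r}$.

For each $A\subset(-r,1]$, Proposition 5, shifted by one site, gives
$$0\le\log\frac{\pi(A\cup B\cup R)\,\pi(B)}{\pi(A\cup B)\,\pi(B\cup R)}\le\frac{Cr^{3/2}}{\sqrt{\log n}},$$
since the powers of $\lambda$ cancel. Summing over $A$ in the numerator and denominator of $O_r$, we get
$$|\log O_M(B\cup R)-\log O_M(B)|\le Ce^{-\eta r}+\frac{Cr^{3/2}}{\sqrt{\log n}}\le C(\log n)^{-1/3},$$
uniformly in $B,R,M,m$.

The conditional probability given a finite past extending $B$ is an average over $R$ of the corresponding probabilities. Let $M,m\to\infty$ and return to the usual direction of time. We find that
$$\big|\nu^+(\sigma_0=1\mid\omega_{[-N,-1]})-\nu^+(\sigma_0=1\mid\omega'_{[-N',-1]})\big|\le C(\log n)^{-1/3}$$
whenever $N,N'\ge n$ and $\omega,\omega'$ agree on $[-n,-1]$.

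These conditional probabilities therefore converge uniformly, as $N\to\infty$, to a continuous function $g$ satisfying (1). By martingale convergence, $g$ is a version of the conditional probability given the whole past. It is bounded away from $0$ and $1$ by finite energy, and increasing by FKG.

**Part (2).** Fix $S\subset(0,m]$, and let $X$ denote the minus set in $(-M,-r]$. By FKG, the likelihood ratio
$$\nu_{M,m}(X\mid S)\big/\nu_{M,m}(X\mid\emptyset)$$
is increasing in $X$. At $X=\emptyset$ it is at least $(1+Ce^{-\eta r})^{-1}$, by Lemma 8. So the two conditional laws are within $Ce^{-\eta r}$ in total variation. Averaging over $S$ and passing to the limit,
$$|\nu^+(E\mid F)-\nu^+(E)|\le Ce^{-\eta r}\tag{20}$$
for cylinder events $E$ on $(-\infty,-r]$ and $F$ on $(0,\infty)$. This extends to all such events with $\nu^+(F)>0$ by approximation. It also holds with the sides exchanged, by reflection.

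**Part (3).** We use the usual monotone coupling from the past; compare [BS, GT]. Let $(\xi_k)_{k\in\mathbb Z}$ be independent and uniform on $[0,1]$. Define $X^{\pm,n}$ to equal $\pm1$ at times $k\le-n$. For $k>-n$, set its value to $1$ exactly when $\xi_k$ is at most $g$ of its past.

Since $g$ is increasing, a chain started at time $-n$ from any other past lies between these two chains. By the uniform convergence above, the law of $X^{\pm,n}_0$ is the limit, as $N\to\infty$, of the law of $\sigma_0$ under $\nu^+$ given that $\sigma=\pm1$ on $[-N,-n]$. So (20) gives
$$\Pr(X_0^{+,n}\ne X_0^{-,n})=\Pr(X_0^{+,n}=1)-\Pr(X_0^{-,n}=1)\le Ce^{-\eta n}.$$

Once the two values agree, they keep the same value for every larger $n$. Applying this at each site defines a stationary finitary factor $X$ of $\xi$. Starting an intermediate chain from an independent past with law $\nu^+$ shows that $X$ has law $\nu^+$. The same argument shows that $\nu^+$ is the only stationary measure consistent with $g$. ∎

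## 6. The case $\beta\le\beta_c$

Ding, Song and Sun [DSS] proved the following. In a cube with arbitrary external fields in $[-\infty,\infty]$, the difference between the magnetizations at the centre under plus and minus boundary conditions is at most its value in zero field.

For $\beta\le\beta_c$, the zero-field difference $\epsilon_n$ in the cube of radius $n$ tends to zero. At $\beta_c$ this is due to [Y] for $d=2$ and [ADS] for $d\ge3$.

Fixed spins are infinite fields. For $d=2$, fix the spins on $[-n,-1]\times\{0\}$. By the DLR equations and FKG, all conditional probabilities at the origin given finite extensions of this past lie in an interval of length at most $\epsilon_n$. As in Section 5, they converge uniformly to a continuous $g$. This completes the proof of Theorem 2.

Fixing instead the wall spins in cubes centred at $(0,1)$ gives $m^+(\omega)=m^-(\omega)$ for every $\omega$, in any dimension. Thus $\mathcal U=\Omega$, and the specification of Theorem 1 is continuous everywhere. In particular, the critical projection is a Gibbs measure.
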